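\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\!\left[\begin{matrix}#3\\#4\end{matrix}\,;#5\right]}

\title{Nonvanishing of $6j$ symbols and a conjecture of Dixmier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using $p$-adic valuations of terminating hypergeometric series, we show that the
cubic member of Dixmier's conjectural system of parameters for binary forms is
nonzero in every degree divisible by four. We also prove Abdesselam's more general
nonvanishing conjecture for $6j$ symbols with at most finitely many exceptions.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $S_n$ is the space of complex binary forms of degree $n$, and $(F,G)_k$
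is the $k$th transvectant. Let $d=2k$ with $k$ even, and let $n\ge k$. A form
$F\in S_d$ acts on $S_n$ by $\mathcal L_F(G)=(F,G)_k$, and the traces
$\mathcal P_{n,r}(F)=\operatorname{tr}\mathcal L_F^{\,r}$ are invariants of $F$ that
go back to Hilbert. A conjecture of Dixmier \cite[Conjecture $3'$]{Dixmier} asserts
that for $n=d-2$ the invariants
\begin{equation}\label{eq:P}
\mathcal P_{n,2},\ \mathcal P_{n,3},\ \dots,\ \mathcal P_{n,n+1}
\end{equation}
form a homogeneous system of parameters of $\mathbb C[S_d]^{SL_2}$.

Abdesselam \cite[Conjecture 2]{Abd} proposed that \eqref{eq:P} is a regular sequence
whenever $k\le n\le 2k-2$. His main theorem is that these invariants are
algebraically independent when $n=k$.

In \cite[\S5]{Abd} he also pointed out a basic obstacle: it was not known that the
cubic invariant on Dixmier's list is nonzero. Indeed, $\mathcal P_{n,3}$ vanishes
exactly when the $6j$ symbol
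$\left\{\begin{smallmatrix}k&k&k\\ n/2&n/2&n/2\end{smallmatrix}\right\}$ does. By
Racah's formula this symbol is a nonzero multiple of
\[
S(k,n)=\sum_{j=k+n}^{2k+n}(-1)^j\binom{j+1}{3k+1}\binom{k}{j-k-n}^3 .
\]
His Conjecture 3, in which $k$ may have either parity, states that
\begin{equation}\label{eq:conj}
S(k,n)\ne0\quad\text{for all }n\ge k\ge2\text{ with }(k,n)\ne(2,3).
\end{equation}
He left this open even in Dixmier's case $n=2k-2$, and we know of no later progress.

We prove the following.

\begin{theorem}\label{thm:1}
For every even $k\ge2$ we have $S(k,2k-2)\ne0$. Equivalently,
$\mathcal P_{d-2,3}\ne0$ for every $d$ divisible by $4$.
\end{theorem}

\begin{theorem}\label{thm:2}
We have $S(k,n)\neq0$ whenever $n\ge k\ge10^6$. Moreover, \eqref{eq:conj} fails for
at most finitely many pairs $(k,n)$.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $k\ge2$ be even. The sequence \eqref{eq:P} is regular in
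$\mathbb C[S_d]^{SL_2}$ for $n=k$. It is not regular for any odd $n>k$.
\end{theorem}

Thus Dixmier's case of \eqref{eq:conj} is settled completely. Theorem \ref{thm:2}
falls short of the whole of \eqref{eq:conj} by a finite computation, which we have
not carried out. Theorem \ref{thm:3} strengthens the main theorem of \cite{Abd} and
shows that Conjecture 2 there must be restricted to even $n$.

\section{Preliminaries}

We fix $k\ge2$ and put $h=\lfloor k/2\rfloor$ and $Q=k(k+1)$. The letter $p$ denotes
a prime and $q$ a prime power.

\subsection{Hypergeometric series}
Write $(a)_j=a(a+1)\cdots(a+j-1)$. For $m\ge0$ set
\[
u_m=(-1)^{k+m}S(k,k+m)=\sum_{i=0}^k(-1)^i\binom ki^3\binom{3k+1+m-i}{3k+1},
\qquad C_m=\binom{m+2k+1}{m},
\]
and let $u_{-1}=0$.

We need two properties of Wilson polynomials; see \cite[\S3.8]{AAR} and
\cite[\S9.1]{KLS}. Let $l\ge0$ be an integer, $\beta=l+a_1+a_2+a_3+a_4-1$, and
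\[
f(x)=\hyp43{-l,\ \beta,\ a_1+x,\ a_1-x}{a_1+a_2,\ a_1+a_3,\ a_1+a_4}{1}.
\]
First, $(a_1+a_2)_l(a_1+a_3)_l(a_1+a_4)_l\,f(x)$ is symmetric in $a_1,\dots,a_4$.
Second, $f$ satisfies a difference equation. For $(a_2,a_3,a_4)=(-k,-k,\frac12)$ it
reads
\begin{multline}\label{eq:wilson}
(x+a_1)(x-k)^2\bigl(f(x+1)-f(x)\bigr)\\
+(x-a_1)(x+k)^2\bigl(f(x-1)-f(x)\bigr)=4l\beta\,xf(x).
\end{multline}

\begin{lemma}\label{lem:T}
The quotient $T_m=u_m/C_m$ satisfies
\begin{align}
T_m&=\hyp43{-\frac k2,\ \frac{1-k}2,\ -m,\ m+2k+2}{1,\ 1,\ k+\frac32}{1}
\label{eq:T1}\\
&=\frac{(-2k)_h(\frac12-k)_h}{h!\,(k+\frac32)_h}\,
\hyp43{-\frac k2,\ \frac{1-k}2,\ m+1,\ -m-2k-1}{1,\ -2k,\ \frac12-k}{1},
\label{eq:T2}
\end{align}
where both sums run over $0\le j\le h$.
\end{lemma}

\begin{proof}
By Whipple's quadratic transformation \cite[\S3.1]{AAR},
\begin{align*}
\sum_{m\ge0}u_mt^m&=(1-t)^{-3k-2}\,\hyp32{-k,\ -k,\ -k}{1,\ 1}{t}\\
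&=(1-t)^{-2k-2}\,\hyp32{-\frac k2,\ \frac{1-k}2,\ k+1}{1,\ 1}{\frac{-4t}{(1-t)^2}}.
\end{align*}
Extracting the coefficient of $t^m$ gives \eqref{eq:T1}. This series is $f(m+k+1)$
for $l=h$ and $(a_1,\dots,a_4)=(k+1,-k,-k,\frac12)$. Exchanging $a_1$ and $a_2$
gives \eqref{eq:T2}.
\end{proof}

For $m\ge-1$ define a companion sequence
\begin{equation}\label{eq:v}
v_m=\sum_{0\le j\le(3k+1)/2}
\frac{(-3k-1)_{2j}\,(m+1)_j\,(-m-2k-1)_j}{4^j\,j!\,(-2k)_j^2\,(\frac12-k)_j}.
\end{equation}

\begin{lemma}\label{lem:rec}
Put $b_i=2x^3-3Qx$, where $x=i+k+1$. Both $u$ and $v$ satisfy
\begin{equation}\label{eq:rec}
(i+1)^3u_{i+1}-b_iu_i+(i+2k+1)^3u_{i-1}=0\qquad(i\ge0).
\end{equation}
Moreover,
\begin{equation}\label{eq:cas}
u_mv_{m-1}-u_{m-1}v_m=\binom{m+2k}{m}^3\qquad(m\ge0).
\end{equation}
\end{lemma}

\begin{proof}
For $u$, apply \eqref{eq:wilson} to \eqref{eq:T1}, where $4l\beta=-k(k-1)$, and
multiply by $C_i$. For $v$, note that $v_i=f(i+k+1)$ with $a_1=-k$ and
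$l=\lfloor(3k+1)/2\rfloor$, so that $4l\beta=-3k(3k+1)$. Since $u_0=v_{-1}=1$,
identity \eqref{eq:cas} follows from \eqref{eq:rec} by induction.
\end{proof}

\subsection{The Gamma function}
For $t\ge0$ let $g(t)=\sqrt2\,\Gamma(\frac t2+1)/\Gamma(\frac{t+1}2)$. Then
$g(t)g(t+1)=t+1$ and
\[
0<\frac{g'(t)}{g(t)}=\int_0^1\frac{s^t\,ds}{1+s}\le\frac1{2t+1}.
\]
Put $\rho_i=g(i)^3g(i+2k+1)^3$, $y_i=u_i(\rho_i/C_i^3)^{1/2}$ and $y_{-1}=0$. The
sequence $\rho_i$ increases, and \eqref{eq:rec} becomes
\begin{equation}\label{eq:y}
y_{i+1}+y_{i-1}=\gamma_iy_i,\qquad\gamma_i=b_i/\rho_i .
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $x=i+k+1$ and $Y=x(x+1)$. Then $\gamma_i$ increases with $i$ as long as
$x\le Q$, and
\[
\Delta_i:=4-\gamma_i\gamma_{i+1}=\frac{Q\bigl(3(Q+2)Y-4Q^2\bigr)}{(Y-Q)^3}.
\]
In particular, $\Delta_i>0$ implies $\Delta_i\ge(Y-Q)^{-3}$.
\end{lemma}

\begin{proof}
Regard $i$ as a real variable. We have $b'>0$ and
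$0<\rho'/\rho\le12x/(4x^2-4Q-1)$. So $\gamma'>0$ where $b\le0$. Where $b>0$ the same
follows from
\[
(4x^2-4Q-1)b'-12xb=3Q(4Q+1)-6x^2>0 .
\]
The formula for $\Delta_i$ comes from $\rho_i\rho_{i+1}=(Y-Q)^3$ and
$b_ib_{i+1}=Y\bigl(4Y^2-6Q(2Y+1)+9Q^2\bigr)$.
\end{proof}

\subsection{Valuations of rising factorials}\label{ss:val}
A bar denotes the residue modulo $q$ in $[0,q)$, and $[\,\cdot\,]$ is $1$ or $0$
according as the enclosed statement is true or false. The numbers of factors
divisible by $q$ in $(-x)_j$ and in $(-x)_{2j}$ are, respectively,
\begin{equation}\label{eq:count}
\lfloor j/q\rfloor+[\bar\jmath>\bar x]\qquad\text{and}\qquad
2\lfloor j/q\rfloor+[2\bar\jmath>\bar x]+[2\bar\jmath>\bar x+q].
\end{equation}
Here $x$ is an integer, or also a half-integer if $q$ is odd. If no factor is zero,
summing over $q=p,p^2,\dots$ gives the valuation $\ord_p$.

If $p\mid\eps$ and $j<p$, then
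\begin{equation}\label{eq:eps}
(1+\eps)_j(1-\eps)_j\equiv j!^2\pmod{p^2}.
\end{equation}
Long \cite{Long} uses this expansion, which she credits to Zudilin, to compare a sum
with a $p$-adically close series that has a closed form. We use her technique in
Lemma \ref{lem:good}.

\subsection{Counting primes}
Let $\theta$ and $\psi$ be Chebyshev's functions and $\Lambda$ von Mangoldt's. By
Rosser and Schoenfeld (\cite[Theorem 13]{RS62} and \cite[Theorem 6 and its
Corollary]{RS75}),
\begin{equation}\label{eq:RS}
\begin{gathered}
\psi(x)-\theta(x)<1.43\sqrt x\quad\text{and}\quad\theta(x)<1.002x\qquad(x>0),\\
\theta(x)>0.995x\qquad(x\ge89387).
\end{gathered}
\end{equation}

\section{A proof of \eqref{eq:conj} in Dixmier's case}

For Theorem \ref{thm:1} the single prime $2$ suffices. We show that exactly one term
of \eqref{eq:T2} has the least $2$-adic valuation, by determining its index one
binary digit at a time.

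Let $k$ be even and $m=k-2$. The terms of the series in \eqref{eq:T2} are
\[
\tau_j=\frac{(-k)_{2j}\,(-k)_j\,(k-1)_j\,(1-3k)_j}{j!^2\,(-2k)_j\,(-2k)_{2j}},
\qquad0\le j\le k/2 .
\]
For $q=2,4,8,\dots$, let $K,s,t,r,r'$ be the residues modulo $q$ of $k$, $1-k$,
$3k-1$, $2k$, $k+q/2$. Note that $K$ is even. By \eqref{eq:count},
$\ord_2\tau_j=\sum_qF_q(\bar\jmath)$, where
\[
F_q(J)=[J>\tfrac K2]+[J>\tfrac{K+q}2]+[J>s]+[J>t]-[J>r]-[J>r'].
\]
Let $Z_q$ be the set of integers $J\in[0,q)$ at which $F_q$ is least. If $K>0$, then
$s=q+1-K$. There are five cases.

\begin{enumerate}
\item[(O)] $K=0$. Then $F_q(J)=[J>1]$ and $Z_q=\{0,1\}$.
\item[(A)] $0<K<q/3$. Here $t=3K-1$, $r=2K$, $r'=K+\frac q2=\frac{s+t}2$ and
$s\ge\frac{K+q}2$. Hence
$Z_q=[0,\frac K2]\cup\bigl(2K,\min(3K-1,\frac{K+q}2)\bigr]$.
\item[(B)] $q/3<K<q/2$. Here $t=3K-1-q$ and $\frac{K+q}2\le r=s+t<r'$. Hence
$Z_q=[0,\min(\frac K2,s,t)]$.
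\item[(C)] $q/2\le K<2q/3$. Here $t=3K-1-q$ and
$r'\le r=2K-q<\frac K2\le\min(s,t)$. Hence $Z_q=(2K-q,\frac K2]$.
\item[(D)] $K>2q/3$. Here $t=3K-1-2q$, $r=s+t$ and $r'=\frac r2<\frac K2<r$. Hence
$[0,\min(s,t)]\subset Z_q\subset[0,\frac K2]$.
\end{enumerate}

Call $J\in[0,q)$ \emph{admissible} if its residue modulo $q_1$ lies in $Z_{q_1}$ for
each $q_1=2,4,\dots,q$. We claim:
\begin{quote}
There is exactly one admissible $a\le K/2$. In cases (O) and (A) there is exactly one
further admissible residue $a^*$. In the other cases there is none, and
$a\le\min(s,t)$.
\end{quote}
This is clear for $q=2$. Assume it for $q$. The admissible residues modulo $2q$ are
those of $a,\ a+q,\ a^*,\ a^*+q$ that lie in $Z_{2q}$.

Suppose first that $k\equiv K\pmod{2q}$. If $q$ is in case (O), so is $2q$, and
nothing changes. If $q$ is in case (A), (B) or (C), then $2q$ is in case (A) and
\[
Z_{2q}=[0,\tfrac K2]\cup\bigl(2K,\min(3K-1,\tfrac K2+q)\bigr].
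\]
The survivors are $a,a^*$ in case (A), and $a,a+q$ in cases (B) and (C). If $q$ is in
case (D), then $2q$ is in case (B), with $(s,t)$ replaced by $(s+q,t)$. So $a$ alone
survives.

Suppose next that $k\equiv K+q\pmod{2q}$. If $q$ is in case (O) or (A), then $2q$ is
in case (C) and $Z_{2q}=(2K,\frac{K+q}2]$. So $a^*$ alone survives, and it satisfies
the required bounds by (C). Otherwise $2q$ is in case (D), with $s$ unchanged and $t$
replaced by $3K-1-q\ge t$. Since $Z_{2q}\subset[0,q)$, the only survivor is $a$. This
proves the claim.

For all $q>3k$ we have $K=k$ and $[0,k/2]\subset Z_q$. So exactly one
$j\in[0,k/2]$ minimizes every $F_q$. Its term $\tau_j$ has strictly smaller valuation
than all the others. Therefore $T_{k-2}\ne0$, which proves Theorem \ref{thm:1}.

\section{Proofs of Theorems \ref{thm:2} and \ref{thm:3}}

\subsection{Proof of Theorem \ref{thm:2}}
By \eqref{eq:T1}, $T_m$ is a polynomial of degree $h$ in $(m+k+1)^2$. So each $k$
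gives at most $h$ zeros, and it suffices to prove the first assertion.

Assume from now on that $k\ge10^6$ and $u_m=0$. Then $m\ge1$. Put
\[
X=u_{m-1},\qquad B=\binom{m+2k}m,\qquad
\kappa=\frac{(2k)!^3}{k!^3\,(3k+1)!},\qquad L=2m+3k+1 .
\]
By \eqref{eq:cas}, $X$ is a nonzero integer and
\begin{equation}\label{eq:Xv}
Xv_m=-B^3 .
\end{equation}
We will show that $X$ is larger than its prime factorization permits. The lower bound
is a monotonicity argument of Sonin type for a Tur\'an determinant. The upper bound
uses the kind of prime-by-prime count that is familiar from irrationality proofs; see
\cite{Zudilin}.

\begin{lemma}\label{lem:size}
We have $0.15k\le m<k^2$ and $X^2\ge k^{-27}B^3\kappa$.
\end{lemma}

\begin{proof}
Let $M=k^2-k-1$, and let $i\ge M$, so that $x=i+k+1\ge k^2$. The terms of the series
\eqref{eq:T1} for $T_i$ alternate in sign. For $j<h$, the ratio of term $j+1$ to term
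$j$ has absolute value
\[
\frac{(k-2j)(k-2j-1)\bigl(x^2-(k+1+j)^2\bigr)}{2(j+1)^3(2k+2j+3)}
\ge\frac{k^4-9k^2/4}{(k/2)^3(3k+1)}\ge2 .
\]
So $|T_i|$ is at least half the size of the last term. In particular $m<M$, and
\[
|T_M|\ge\frac{k^{4h}}4\cdot\frac{(2k+1)!\,(k+h)!}{h!^3\,(2k+2h+1)!}.
\]
We also have $C_M\le k^{4k+2}/(2k+1)!$, $\ (2k+1)k!/h!^2\ge4^h$, and
$(2k+2h+1)!\le\min\bigl((3k+1)!,\ 4k\cdot4^{k+h}(k+h)!^2\bigr)$. Together these give
\begin{equation}\label{eq:TM}
y_M^2/\rho_M=T_M^2/C_M\ge\kappa/(256k^7).
\end{equation}

Next, $\gamma_{m-1}>-2$. Otherwise $\gamma_i\le-2$ for all $i<m$, and \eqref{eq:y}
would give $0<|y_0|\le\dots\le|y_m|$. Now let $x=m+k+1$. If $\gamma_m\ge0$, then
$x^2\ge3Q/2$. If $\gamma_m<0$, then $x^2<3Q/2$ and
$4-\gamma_m^2\ge\Delta_{m-1}>0$, so Lemma \ref{lem:gamma} gives $x^2>4k^2/3$ and
$\Delta_{m-1}\ge k^{-6}$. In both cases
\[
m\ge0.15k,\qquad2+\gamma_m\ge k^{-6}/4 .
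\]

Let
\[
E_i=y_i^2+y_{i-1}^2-\gamma_iy_iy_{i-1}=y_i^2+y_{i+1}^2-\gamma_iy_iy_{i+1}.
\]
Then $E_i\ge-(2+\gamma_i)y_iy_{i+1}$ and
$E_{i+1}-E_i=-(\gamma_{i+1}-\gamma_i)y_iy_{i+1}$. Hence $E_i/(2+\gamma_i)$ is
nonincreasing for $m\le i\le M$. By Lemma \ref{lem:gamma},
$4-\gamma_M^2\ge\Delta_M\ge k^{-12}$. Since $E_m=y_{m-1}^2$ and
$E_M\ge(1-\gamma_M^2/4)y_M^2$, we get $y_{m-1}^2\ge y_M^2/(64k^{18})$.

Finally, $\rho_{m-1}\le\rho_M$ and $C_{m-1}=mB/(2k+1)\ge B/14$. With \eqref{eq:TM}
this yields
\[
X^2=\frac{y_{m-1}^2C_{m-1}^3}{\rho_{m-1}}
\ge\frac{B^3\kappa}{14^3\cdot2^{14}\,k^{25}}\ge k^{-27}B^3\kappa .\qedhere
\]
\end{proof}

For each prime power $q$ define
\[
c=\Bigl\lfloor\frac{m+2k}q\Bigr\rfloor-\Bigl\lfloor\frac mq\Bigr\rfloor
-\Bigl\lfloor\frac{2k}q\Bigr\rfloor,\qquad
w=1+3\Bigl\lfloor\frac{2k}q\Bigr\rfloor-3\Bigl\lfloor\frac kq\Bigr\rfloor
-\Bigl\lfloor\frac{3k+1}q\Bigr\rfloor,
\]
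so that
\begin{equation}\label{eq:Bk}
\log(B^3\kappa)=\sum_q(3c+w-1)\Lambda(q).
\end{equation}
Here $c\in\{0,1\}$, and with $K=\bar k$,
\[
w=\begin{cases}
1&\text{if }3K+1<q,\\
0&\text{if }2K<q\le3K+1,\\
3&\text{if }q\le2K\text{ and }3K+1<2q,\\
2&\text{if }2q\le3K+1 .
\end{cases}
\]
For $q>L$ we have $c=0$ and $w=1$.

\begin{lemma}\label{lem:all}
For every $p$ we have $\ord_pX\le\sum(3c+\varphi)$, summed over the powers $q\le L$
of $p$. Here $\varphi=2(1-c)$ if $p=2$, and $\varphi=(1-c)w+c\,[w=3]$ if $p$ is odd.
\end{lemma}

\begin{proof}
By \eqref{eq:Xv}, it suffices to show that in each term of \eqref{eq:v} the
contribution $\Phi$ of $q$ to the valuation is at least $-\varphi$, and at least $0$
when $q>L$. Let $J,s,t,r$ be the residues of $j$, $-m-1$, $m+2k+1$, $2k$. Then
$s+t\in\{r,r+q\}$, and $c=1$ implies $s+t=r$.

If $p=2$, the factor $(-3k-1)_{2j}/\bigl(4^jj!(\frac12-k)_j\bigr)$ is a $2$-adic
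integer and may be discarded. The rest contributes
$\Phi=[J>s]+[J>t]-2[J>r]\ge-2(1-c)$.

If $p$ is odd, let $r'$ be the residue of $k-\frac12$, and let $D$ be the number of
$i\in[0,2J)$ with $i\equiv3k+1\pmod q$. Then
\[
\Phi=D+[J>s]+[J>t]-2[J>r]-[J>r'].
\]
For $w\le1$ we have $r=2K$ and $r'=(r+q-1)/2$. For $w\ge2$ we have $r=2K-q$ and
$r'=(r-1)/2$. Two facts follow.
\begin{enumerate}
\item[(i)] If $c=1$ or $w\le1$, then $\min(s,t)\le r'$.
\item[(ii)] If $J>r$, then $D\ge2$ for $w=0$, and $D\ge1$ for $w=1,2$.
\end{enumerate}
Let $c=0$. For $w\le1$ we get $\Phi\ge D-2[J>r]\ge-w$. For $w\ge2$ we get
$\Phi\ge-1$ if $J\le r$, and $\Phi\ge D-3\ge-w$ if $J>r$. Let $c=1$. Then
$\Phi\ge0$ if $J\le r$, and $\Phi\ge D-1\ge-[w=3]$ if $J>r$.

If $q>L$, then $J\le r$, and $r\le r'$ for odd $q$. So no negative term occurs.
\end{proof}

Call $p$ \emph{good} if $p>\min(h,m)$ and $p^2>L$.

\begin{lemma}\label{lem:good}
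If $p$ is good, then $\ord_pX\le cw$, with $c$ and $w$ taken at $q=p$.
\end{lemma}

\begin{proof}
The case $c=w=0$ is contained in Lemma \ref{lem:all}. For $i\le m$, write
\eqref{eq:T1} as
\[
T_i=\sum_{j\le\min(h,i)}\lambda_j(-i)_j(i+2k+2)_j,\qquad
\lambda_j=\frac{k(k-1)\cdots(k-2j+1)}{2^jj!^3\prod_{l=1}^j(2k+2l+1)} .
\]
Only indices $j<p$ occur, so $\ord_p\lambda_j\ge-1$. If $w\ne0$, then
$p\mid2k+2l+1$ forces $2l>K$. Indeed, $2l\ge p-2K-1$ when $w=1$, and
$2l\ge3p-2K-1$ when $w\ge2$. The numerator then contains the factor $k-K$. Hence
$\ord_p\lambda_j\ge0$ whenever $w\ne0$.

Put $e_i=\min(\ord_pu_{i-1},\ord_pu_i)$, so that $e_m=\ord_pX$. By \eqref{eq:rec},
\begin{equation}\label{eq:e}
e_{i+1}\le e_i+3\ord_p(i+2k+1).
\end{equation}
Let $a=p\lfloor m/p\rfloor$. Exactly $c$ indices $i\in[a,m-1]$ have $p\mid i+2k+1$,
and none has $p^2\mid i+2k+1$. If $w\ne0$, then $T_a\equiv1\pmod p$ and
$p\nmid C_a$. So $e_a=0$ and $e_m\le3c$. This settles the cases $c=0$ and $w=3$.

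It remains to treat $c=1$ and $w\le2$. Take the index $i\in[a,m-1]$ for which $p$
divides $\eps=i+2k+1$. By \eqref{eq:e}, $e_m\le e_{i+1}\le\ord_pu_i$. In $T_i$
replace the factor $(1+\eps)_j$ by $j!^2/(1-\eps)_j$. The result is the balanced
series
\[
\sigma=\hyp32{-\frac k2,\ \frac{1-k}2,\ -i}{k+\frac32,\ 1-\eps}{1}
=\frac{(3k+2)_{2i}}{4^i\,(k+\frac32)_i\,(2k+1)_i},
\]
evaluated by the Pfaff--Saalsch\"utz formula \cite[Theorem 2.2.6]{AAR}. Thus
\[
C_i\sigma=\eps\cdot\frac{(2k)!\,(\eps-1-k)!\,(2\eps-1-k)!}
{k!\,(3k+1)!\,(\eps-1-2k)!\,(2\eps-1-2k)!}.
\]
All the arguments here are at most $L<p^2$. Since
$\lfloor(\eps-1-z)/p\rfloor=\eps/p-1-\lfloor z/p\rfloor$ for integers $z$, and
likewise for $2\eps$, we find $\ord_p(C_i\sigma)=w$.

By \eqref{eq:eps}, $\ord_p(u_i-C_i\sigma)\ge1$ if $w=0$. If $w=1$ or $2$, then
$p\nmid2k+1$, so $p$ divides $C_i=\binom{\eps}{2k+1}$ and
$\ord_p(u_i-C_i\sigma)\ge3$. In each case $\ord_pu_i=w$.
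\end{proof}

We now combine the three lemmas. Put $\delta(p)=3c+w-1-2cw$ for good primes, and
$\delta(q)=w-1-3c-2\varphi$ for all other $q\le L$. By \eqref{eq:Bk},
\[
\sum_{q\le L}\delta(q)\Lambda(q)\le27\log k .
\]
Let $\chi=[w\in\{0,3\}]$, and let $I\in\{0,1\}$ be the parity of the number of
multiples of $p$ in $(m,m+2k]$. Then $I=c$ if $w\le1$, and $I=1-c$ if $w\ge2$.
Checking the four values of $w$ gives $\delta=I(1+2\chi)-\chi$ at good primes. It
also gives $\delta\ge-3-\chi$ at the other odd primes, and $\delta\ge-5$ in all
cases.

We have $\chi=1$ exactly when $\lfloor N/p\rfloor\equiv1\pmod3$, where $N=3k+1$. So
by \eqref{eq:RS},
\[
\sum_p\chi\log p\le\theta(N)-\theta(\tfrac N2)+\theta(\tfrac N4)-\theta(\tfrac N5)
+\theta(\tfrac N7)-\theta(\tfrac N8)+\theta(\tfrac N{10})\le2.03k .
\]
With $P=\max\bigl(\min(h,m),\sqrt L\bigr)$ it follows that
\begin{equation}\label{eq:main}
\Sigma:=\sum_{p\text{ good}}I(1+2\chi)\log p
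\le2.03k+3.006P+7.15\sqrt L+28\log k .
\end{equation}
We contradict this for every value of $\mu=m/k$ allowed by Lemma \ref{lem:size}.

\smallskip
\emph{The range $0.15\le\mu\le13$.}
We have $I=1$ whenever $p/k$ lies in one of the intervals
\begin{align*}
U_l&=\Bigl(\max\Bigl(\frac\mu l,\frac{\mu+2}{l+1}\Bigr),\frac{\mu+2}l\Bigr]
&&(1\le l\le1+\mu/2),\\
U'&=\Bigl(\frac{\mu+2}4,\frac{\mu+2}3\Bigr]&&(\mu\le2/3),
\end{align*}
because then $p$ has one or three multiples in $(m,m+2k]$, respectively. These
intervals are disjoint, and the primes in question are good. Apart from at most two
primes, $\chi=1$ whenever $p/k$ lies in $H=(\frac35,\frac34]\cup(\frac32,3]$.

Give each interval listed below the weight $1$, and each of its nonempty
intersections with $H$ the weight $2$. Let $G$ be the weighted sum of their lengths,
and $W$ the weighted sum of their right endpoints.
\[
\begin{array}{c|l|c|c}
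\mu&\text{intervals}&G\ge&W\le\\ \hline
{}[0.15,\,1/2]&U_1,\ U'&2.2+3\mu&10\\
{}[1/2,\,2/3]&U_1,\ U'&3.7&11\\
{}[2/3,\,2]&U_1&11/3&10\\
{}[2,\,4]&U_1,\ U_2&4.25&56\\
{}[4,\,6]&U_1,\ U_2,\ U_3&4.5&56\\
{}[6,\,13]&U_1,\dots,U_4&25/6&56
\end{array}
\]
To check the table, note that for $\mu\le2$ the interval $U_1$ contributes
$\min(2+\frac52\mu,\,5-\frac12\mu)$ to $G$. In each of the first two rows $G$ is
concave, so the endpoints suffice. For $2\le\mu\le\frac52$, the intervals $U_1$ and
$U_2$ contribute at least $3$ and $\frac53$. For $\mu\ge2l$ the length of $U_l$ is
$2/l$. For $\frac52\le\mu\le8$ the last interval listed lies inside $H$.

By \eqref{eq:RS}, $\Sigma\ge(G-0.007W)k-4\log(2k)$. In this range
$\sqrt L\le0.0054k$, so \eqref{eq:main} gives
\[
G-0.007W\le2.07+3.006\min(\mu,\tfrac12)\le3.573 .
\]
Every row of the table violates the first inequality.

\smallskip
\emph{The range $13\le\mu\le k$.}
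Every prime $p>2k$ is good and has $I=c$. Since $\log B=\sum_{q\le L}c\,\Lambda(q)$,
we get $\Sigma\ge\log B-\theta(2k)-1.43\sqrt L$. Then \eqref{eq:main} gives
\[
\log B\le5.54k+11.6\sqrt L .
\]
On the other hand $L\le2(\mu+2)k$, and the standard entropy bound gives
\begin{align*}
\log B&\ge2k\log(1+\tfrac\mu2)+\mu k\log(1+\tfrac2\mu)-\log(m+2k+1)\\
&\ge2k\log(1+\tfrac\mu2)+1.85k .
\end{align*}
Hence
\[
2\log(1+\tfrac\mu2)-3.7-16.5\sqrt{(\mu+2)/k}\le0 .
\]
The left side is a concave function of $\log(\mu+2)$. It is positive both at $\mu=13$
and at $\mu=k$. This contradiction proves Theorem \ref{thm:2}.

\subsection{Proof of Theorem \ref{thm:3}}
Write $\ell_z=x_1+zx_2$. Since $k$ is even, $\langle G,G'\rangle=(G,G')_k$ is a
nondegenerate symmetric form on $S_k$, and
$\langle\ell_z^k,\ell_{z'}^k\rangle=(z-z')^k$.

\begin{lemma}\label{lem:gram}
For $2\le s\le k+1$, the polynomial
$\det\bigl((z_i-z_j)^k\bigr)_{1\le i,j\le s}$ is not identically zero.
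\end{lemma}

\begin{proof}
This is immediate for $s=2,3$. Suppose that $z_1,\dots,z_s$ give a nonzero
determinant and that $s+2\le k+1$. The orthogonal complement of
$\ell_{z_1}^k,\dots,\ell_{z_s}^k$ is nondegenerate, has dimension at least $2$, and
is spanned by the projections $\pi_z$ of the $\ell_z^k$. If no two further points
gave a nonzero determinant, the polynomial $R(z,z')=\langle\pi_z,\pi_{z'}\rangle$
would satisfy $R(z,z')^2=R(z,z)R(z',z')$. By unique factorization, $R$ would be a
polynomial in $z$ times a polynomial in $z'$. The form would then have rank at most
$1$ on the complement, which is impossible.
\end{proof}

Let $n=k$. We adapt Friedland's principal minor argument for the multiplicative
inverse eigenvalue problem \cite{Friedland}. Choose generic $z_0,\dots,z_k$, and
consider the $(k+1)$-dimensional space of forms $F=\sum_i\xi_i\ell_{z_i}^{2k}$. In
the basis $\ell_{z_j}^k$, the operator $\mathcal L_F$ has matrix
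$\bigl(\xi_i(z_i-z_j)^k\bigr)$. Suppose that exactly $s\ge2$ of the $\xi_i$ are
nonzero. By Lemma \ref{lem:gram}, exactly one principal minor of size $s$ is nonzero,
so $\mathcal L_F$ is not nilpotent.

Since $\mathcal P_{k,1}=0$, the common zeros of \eqref{eq:P} in $S_{2k}$ are the
forms with $\mathcal L_F$ nilpotent. We have shown that this cone meets a subspace of
dimension $k+1$ in finitely many lines. Its codimension is therefore at least $k$. So
the $k$ homogeneous polynomials \eqref{eq:P} form a regular sequence in
$\mathbb C[S_d]$. Applying the Reynolds operator, we see that they do so in the ring
of invariants as well.

Now let $n>k$ be odd. The form $(G,G')_n$ on $S_n$ is alternating and nondegenerate.
The form $(\mathcal L_FG,G')_n$ is also alternating. Indeed, for
$(F,G,G')=(\ell_z^{2k},\ell_{z'}^n,\ell_{z''}^n)$ it equals
$\pm(z-z')^k(z-z'')^k(z'-z'')^{n-k}$, and $n-k$ is odd. Taking Pfaffians, we see that
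the characteristic polynomial of $\mathcal L_F$ is the square of a monic polynomial
of degree $(n+1)/2$ over $\mathbb C[S_d]$. (This is Kramers degeneracy.) The $n$
invariants \eqref{eq:P} thus lie in an algebra with $(n+1)/2<n$ generators. They are
algebraically dependent, so they do not form a regular sequence. This proves Theorem
\ref{thm:3}.

\begin{rem}
The first step in the proof of Lemma \ref{lem:size} is valid for all $k\ge4$. For
$k=2$ and $k=3$, the sum $T_{n-k}$ is a nonzero constant multiple of $(n+1)^2-16$ and
of $(n+1)^2-19$, respectively. Hence any counterexample to \eqref{eq:conj} has
$4\le k<10^6$ and $n<k^2$.
\end{rem}

\begin{rem}
Dixmier's conjecture itself remains open. Theorem \ref{thm:1} verifies the necessary
condition singled out in \cite[\S5]{Abd}.
\end{rem}

\end{document}
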